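\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\AR}{A_p^{\mathcal R}}
\newcommand{\AP}{A_{\vec P}^{\mathcal R}}
\newcommand{\CC}{\mathscr C}
\newcommand{\mm}{\mathsf m}

\title[Sharp Sawyer-type inequalities]{Sharp Sawyer-type inequalities for Lorentz spaces\\ and the weights that satisfy them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 46E30}
\keywords{Sawyer-type inequalities, restricted weak type, sharp weighted bounds, testing conditions}

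\begin{document}

\begin{abstract}
P\'erez and Roure-Perdices proved that
$$
\left\|\frac{Mf}{v}\right\|_{L^{p,\infty}(uv^p)}\le C_{u,v}\|f\|_{L^{p,1}(u)}
$$
when $u\in\AR$ and $uv^p\in A_\infty$, and asked whether the weaker condition $v\in A_\infty$ is enough. We show that it is, for every $p\ge1$, and we find the sharp dependence of $C_{u,v}$ on the weights. In Sawyer's original case, $p=1$ and $u,v\in A_1$, the sharp bound is $[u]_{A_1}^2[v]_{A_1}$.

For $p>1$ we characterize all the pairs $(u,v)$ for which the inequality holds, with no a priori assumption. For $p=1$ we characterize the pairs with $u\in A_1$ and $\log v\in BMO$.

We also remove the auxiliary hypotheses from the corresponding estimates for Calder\'on-Zygmund operators, and we settle the multi-variable conjecture of P\'erez and Roure-Perdices. It is true when the target weight is in $A_\infty$, which includes the one-weight case, and it is false in general.
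\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the Hardy-Littlewood maximal operator on $\mathbb R^n$ and let $p\ge1$. By a Sawyer-type inequality we mean an estimate of the form
\begin{equation}\label{saw}
\left\|\frac{Mf}{v}\right\|_{L^{p,\infty}(uv^p)}\le C\|f\|_{L^{p,1}(u)},
\end{equation}
and we denote its best constant by $\CC_p(u,v)$. The case $p=1$ goes back to Muckenhoupt and Wheeden \cite{MW} and to Sawyer \cite{Sa85}, who proved it on the line for $u,v\in A_1$. Cruz-Uribe, Martell and P\'erez \cite{CMP} obtained it in $\mathbb R^n$ for $u\in A_1$ and either $v\in A_1$ or $uv\in A_\infty$. Li, Ombrosi and P\'erez \cite{LOP} reached $u\in A_1$ and $v\in A_\infty$. Recent two-weight variants can be found in \cite{ABP}.

For $p>1$ the natural assumption on $u$ is the condition $\AR$ of \cite{CHK,KT}, which characterizes \eqref{saw} when $v=1$. The main theorem of P\'erez and Roure-Perdices \cite[Theorem 3.8]{PR} gives \eqref{saw} for $u\in\AR$ and $uv^p\in A_\infty$. It has since been used in restricted weak type extrapolation \cite{Ro}. Their paper poses three problems: to replace $uv^p\in A_\infty$ by $v\in A_\infty$ (Remark 3.9), to find the sharp dependence of the constant on the weights (Remark 3.11), and to prove a multi-variable version (Conjecture 5.7). We address all three.

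In Theorem~\ref{main} we prove that, for $p\ge1$, $u\in\AR$ and $v\in A_\infty$,
\begin{equation}\label{intro1}
\CC_p(u,v)\lesssim[u]_{\AR}\Big([u]_{A_\infty}[v]_{A_\infty}\log(e[v]_{\exp})\Big)^{1/p}.
\end{equation}
Here $[\,\cdot\,]_{A_\infty}$ is the Fujii-Wilson constant and $[\,\cdot\,]_{\exp}$ is the exponential one. If $v\in A_q$, the two factors that involve $v$ can be replaced by $q[v]_{A_q}$. The hypotheses of \cite{PR} imply ours (Lemma~\ref{weaker}). The constant in \cite{PR} grows faster than exponentially in $[u]_{\AR}$, whereas \eqref{intro1} is at most quadratic in it. Theorem~\ref{sharp} shows, on the line, that our bounds are attained with the constants of $u$ and of $v$ varying independently.

These bounds are new for $p=1$ as well. In Sawyer's original setting they give
\begin{equation}\label{intro2}
\CC_1(u,v)\lesssim[u]_{A_1}^2[v]_{A_1},
\end{equation}
and this cannot be improved. Ombrosi, P\'erez and Recchi \cite{OPR} obtained $[u]_{A_1}^2[v]_{A_1}^4$ and conjectured $[u]_{A_1}[v]_{A_1}$, which is therefore false. Other quantitative endpoint estimates appear in \cite{CRR}. The need for a quadratic power of $[u]_{A_1}$ in the case $v=u^{-1}$ was discovered in \cite{LLOR}.

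The condition $v\in A_\infty$ is not necessary for a given $u$; if $p>1$ and $u\in A_p$, then every $v$ works. One would therefore like to know exactly which pairs satisfy \eqref{saw}. Theorem~\ref{testing} answers this for $p>1$ and arbitrary $u$ and $v$: the inequality holds if and only if
\begin{equation}\label{intro3}
\left\|\frac{\chi_Q\,M(\chi_{Q\cap\{u\le\lambda\}})}{v}\right\|_{L^{p,\infty}(uv^p)}^p\le \mathscr T^p\,\lambda\,|Q\cap\{u\le\lambda\}|
\end{equation}
for some $\mathscr T$, all cubes $Q$ and all $\lambda>0$. This is a Lorentz space counterpart of Sawyer's testing theorem \cite{Sa82}. A related problem, with $uv^p=1$ and with $L^p(u)$ as the domain, was solved by Sweeting \cite{Sw}. For $p=1$ the condition \eqref{intro3} is not sufficient. There we give a characterization by a packing condition on cubes (Theorem~\ref{packing}), but only for $u\in A_1$ and $\log v\in BMO$; we do not characterize arbitrary pairs at this endpoint. We also show that $A_\infty$ is an exact threshold. Along any family of powers $v^\theta$ with $\log v\in BMO$, the conclusion of Theorem~\ref{main} fails at the first exponent for which $v^\theta\notin A_\infty$ (Theorem~\ref{threshold}).

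In Section~\ref{sec5} we extend \eqref{saw}, for $v\in A_\infty$, to products of maximal operators and to multi-linear Calder\'on-Zygmund operators, and we prove its dual form. The reverse H\"older hypothesis of \cite[Theorems 4.6 and 4.8]{PR} is not needed. In Section~\ref{sec6} we prove Conjecture 5.7 of \cite{PR} when the target weight $\nu$ is in $A_\infty$, and we show that without this assumption it fails for every choice of exponents. A second example disproves the conjecture of Li, Ombrosi and Picardi \cite{LOPi}.

Our proofs start from the decomposition of \cite{LOP,LOPi}, in which the Calder\'on-Zygmund cubes of $f$ are sorted by the ratio between the averages of $f$ and $v$. The new step is to note that each class satisfies a Carleson condition with respect to the measure $f\,dx$, and to combine this with an embedding lemma for $\AR$ weights. That lemma needs no information on $u^{1-p'}$, which may fail to be locally integrable.

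\section{Preliminaries}

\subsection{Lorentz spaces and Muckenhoupt weights}

A weight is a locally integrable function that is positive almost everywhere. The letter $v$ denotes a measurable function with $0<v<\infty$, not necessarily locally integrable. We write
$$
g(E)=\int_Eg,\qquad \av{g}_Q=\frac{g(Q)}{|Q|},\qquad \gamma_Q(v)=\exp\av{\log v}_Q .
$$
Unless we say otherwise, the constants $c,C$ and those implicit in $\lesssim$ and $\approx$ depend only on $n$, on the number $m$ of variables, and on the exponents $p,p_i$.

The Lorentz quasi-norms are
$$
\|f\|_{L^{p,1}(w)}=p\int_0^\infty w(\{|f|>t\})^{1/p}dt,\qquad
\|f\|_{L^{p,\infty}(w)}=\sup_{t>0}t\,w(\{|f|>t\})^{1/p}.
$$
In particular,
\begin{equation}\label{level}
\|g/v\|_{L^{p,\infty}(uv^p)}^p=\sup_{t>0}\int_{\{|g|>tv\}}u\,(tv)^p .
\end{equation}
We will use the inequalities
\begin{equation}\label{upperlower}
\Big\|\sup_j|g_j|\Big\|_{L^{p,\infty}(w)}^p\le\sum_j\|g_j\|_{L^{p,\infty}(w)}^p,\qquad
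\sum_j\|f\chi_{E_j}\|_{L^{p,1}(w)}^p\le\|f\|_{L^{p,1}(w)}^p .
\end{equation}
The first is immediate. The second holds for $p\ge1$ and disjoint sets $E_j$, by Minkowski's inequality.

The classes $A_q$ and their constants $[w]_{A_q}$ are the usual ones. A weight $w$ is in $A_\infty=\bigcup_qA_q$ if and only if either of the quantities
$$
[w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\chi_Q),\qquad [w]_{\exp}=\sup_Q\frac{\av w_Q}{\gamma_Q(w)}
$$
is finite, and $1\le[w]_{A_\infty}\lesssim[w]_{\exp}\le[w]_{A_q}$ (see \cite{HP}). The sharp reverse H\"older inequality \cite[Theorem 2.3]{HPR} says that $\av{w^s}_Q\le2\av w_Q^s$ when $s'=2^{n+1}[w]_{A_\infty}$. By H\"older's inequality it gives
\begin{equation}\label{RH}
\frac{w(G)}{w(Q)}\le2\left(\frac{|G|}{|Q|}\right)^{c_0/[w]_{A_\infty}},\qquad G\subseteq Q,\quad c_0=2^{-n-1}.
\end{equation}
If $\log v\in BMO$, the John-Nirenberg inequality states that
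\begin{equation}\label{JN}
|\{x\in Q:|\log(v/\gamma_Q(v))|>t\}|\lesssim e^{-ct/\|\log v\|_{BMO}}|Q| ,
\end{equation}
and hence $v^{\pm\delta}\in A_2$ for small $\delta>0$. Let $w\in A_\infty$, $L=\log(e[w]_{\exp})$ and $b=\log(w/\gamma_Q(w))$. Jensen's inequality gives $\av{|b|}_Q=2\av{b_+}_Q\le2\log(1+[w]_{\exp})\le2L$. Since $0\le\log(\av w_Q/\gamma_Q(w))\le L$, we get
\begin{equation}\label{JN2}
|\{x\in Q:|\log(w/\av w_Q)|>t\}|\lesssim e^{-ct/L}|Q|,\qquad t\in\mathbb R .
\end{equation}

A weight $u$ is in $\AR$ if
$$
[u]_{\AR}=\sup_Q\sup_{H\subseteq Q,\ |H|>0}\frac{|H|}{|Q|}\left(\frac{u(Q)}{u(H)}\right)^{1/p}<\infty .
$$
This constant agrees with the one denoted by the same symbol in \cite{PR} up to a factor $p$. We have $[u]_{A_1^{\mathcal R}}=[u]_{A_1}$ and $A_p\subseteq\AR\subseteq A_q$ for $q>p$. By definition,
\begin{equation}\label{sublevel}
\left(\frac{|H|}{|Q|}\right)^{p-1}\av u_Q\le[u]_{\AR}^p\,t\qquad\text{if }H\subseteq Q\cap\{u\le t\}\text{ and }|H|>0 .
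\end{equation}
For $p>1$ this shows that $\log\big(\av u_Q/([u]_{\AR}^pu)\big)$ exceeds $s$ on a portion at most $e^{-s/(p-1)}$ of $Q$. Integrating in $s$, we obtain
\begin{equation}\label{AinfAR}
[u]_{A_\infty}\lesssim[u]_{\exp}\le e^{p-1}[u]_{\AR}^p ,
\end{equation}
which is clear for $p=1$. Finally, Carro, Grafakos and Soria \cite{CGS} proved that
\begin{equation}\label{hat}
[u_1(Mh)^{1-p}]_{\AR}^p\lesssim[u_1]_{A_1}\qquad\text{if }u_1\in A_1\text{ and }0<Mh<\infty\text{ a.e.}
\end{equation}

\subsection{Dyadic grids and sparse families}

For $\vec f=(f_1,\dots,f_m)$, the maximal operator of \cite{LOPTT} is $\mathcal M(\vec f)=\sup_Q\chi_Q\prod_i\av{|f_i|}_Q$. We write $\mathcal M^{\mathscr D}$ and $M^{\mathscr D}$ when only the cubes of a dyadic grid $\mathscr D$ are used. There are $2^n$ grids $\mathscr D_\alpha$ with $\mathcal M\le6^{nm}\max_\alpha\mathcal M^{\mathscr D_\alpha}$ (see \cite{HP}).

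We call $f$ \emph{admissible} if $p=1$ and $f\ge0$ is bounded with compact support, or if $p>1$ and $f$ is the characteristic function of a bounded set. To prove that $\CC_p(u,v)^p\lesssim B$ it suffices to show that
\begin{equation}\label{reduction}
\int_{\{M^{\mathscr D}f>tv\}}u\,(tv)^p\lesssim B\int fu
\end{equation}
for all grids $\mathscr D$, all admissible $f$ and all $t>0$. This follows from \eqref{level}, \eqref{upperlower} and monotone convergence. For $p>1$ one also uses that $Mf\le\int_0^\infty M\chi_{\{|f|>s\}}\,ds$ and that $L^{p,\infty}$ is normable. All our hypotheses are unchanged when $v$ is replaced by $tv$, so we may always take $t=1$.

A countable family $\mathcal S$ of cubes is $\eta$-sparse if there are pairwise disjoint sets $E_Q\subseteq Q$, $Q\in\mathcal S$, with $|E_Q|\ge\eta|Q|$. If $\mathcal S$ is $\frac12$-sparse and $w\in A_\infty$, then for every cube $R$,
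\begin{equation}\label{carleson}
\sum_{Q\in\mathcal S,\ Q\subseteq R}w(Q)\le2\sum_{Q\in\mathcal S,\ Q\subseteq R}\int_{E_Q}M(w\chi_R)\le2[w]_{A_\infty}w(R).
\end{equation}
If $\mathcal S$ is $\frac12$-sparse and $\log v\in BMO$, Chebyshev's inequality provides sets $E_Q'\subseteq E_Q$ such that
\begin{equation}\label{goodpart}
|E_Q'|\ge\tfrac14|Q|,\qquad \beta^{-1}\le\frac{v}{\gamma_Q(v)}\le\beta\ \text{ on }E_Q',\qquad\beta=e^{4\|\log v\|_{BMO}} .
\end{equation}

\subsection{Calder\'on-Zygmund operators}

By a Calder\'on-Zygmund operator we mean an $m$-linear $\omega$-Calder\'on-Zygmund operator $T$, $m\ge1$, with $\omega$ satisfying the Dini condition. We need only the following property (see \cite{Li}). There are $\eta,C_T>0$ such that, for bounded compactly supported $f_1,\dots,f_m$, some $\eta$-sparse family $\mathcal S$ satisfies
\begin{equation}\label{dom}
|T(\vec f)|\le C_T\,\mathcal A_{\mathcal S}(\vec f)\ \text{ a.e.},\qquad
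\mathcal A_{\mathcal S}(\vec f):=\sum_{Q\in\mathcal S}\chi_Q\prod_{i=1}^m\av{|f_i|}_Q .
\end{equation}

\section{Sharp Sawyer-type inequalities for the maximal operator}

We first check that the hypothesis of \cite{PR} implies ours. For $p=1$ this is well known.

\begin{lemma}\label{weaker}
Let $p\ge1$. If $u\in\AR$ and $uv^p\in A_\infty$, then $v\in A_\infty$.
\end{lemma}

\begin{proof}
Put $W=uv^p$, choose $s>1$ with $\av{W^s}_Q\le2\av W_Q^s$ for all $Q$, and let $q=p+1-1/s$. Then $q>p$, so $u\in A_q$. H\"older's inequality with exponent $ps$ gives
$$
\av v_Q^p\le\av{W^s}_Q^{1/s}\av{u^{-1/(q-1)}}_Q^{q-1}\le2[u]_{A_q}\frac{\av W_Q}{\av u_Q}\le2[u]_{A_q}[W]_{\exp}\frac{\gamma_Q(W)}{\gamma_Q(u)} .
$$
The last quotient equals $\gamma_Q(v)^p$, so $[v]_{\exp}<\infty$.
\end{proof}

The converse is false: for $p>1$, take $u=|x|^{n(p-1)}$ and $v=|x-e_1|^{-n/p}$.

The next lemma is the usual discretization of the level set (compare \cite{LOP,LOPi}). We state it for $m$ functions in view of Section~\ref{sec6}.

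\begin{lemma}\label{stopping}
Let $f_1,\dots,f_m\ge0$ be bounded with compact support, and write $a_Q=\prod_i\av{f_i}_Q$ and $\kappa=m(n+1)$. Given $v$ and a grid $\mathscr D$, there are $\frac12$-sparse families $\mathcal S^1,\dots,\mathcal S^\kappa\subseteq\mathscr D$ of cubes with $a_Q>0$ and, for each family, pairwise disjoint sets $G_Q\subseteq Q$, such that
\begin{equation}\label{onG}
2^{-nm}a_Q\le v<2a_Q\quad\text{on }G_Q
\end{equation}
and, for every weight $\nu$ and every $p>0$,
$$
\int_{\{\mathcal M^{\mathscr D}(\vec f)>v\}}\nu v^p\le2^p\sum_{r=1}^\kappa\sum_{Q\in\mathcal S^r}a_Q^p\,\nu(G_Q).
$$
Moreover, $\mathcal M^{\mathscr D}(\vec f)\le2\sum_r\mathcal A_{\mathcal S^r}(\vec f)$.
\end{lemma}

\begin{proof}
For $k\in\mathbb Z$, let $\mathcal Q_k$ consist of the maximal cubes of $\mathscr D$ with $a_Q>2^k$. Their union is $\Omega_k=\{\mathcal M^{\mathscr D}(\vec f)>2^k\}$, and they satisfy $a_Q\le2^{k+nm}$. If $R\in\mathcal Q_k$, every cube of $\mathcal Q_{k+\kappa}$ that meets $R$ is contained in $R$. By H\"older's inequality,
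$$
|R\cap\Omega_{k+\kappa}|\le2^{-\frac{k+\kappa}m}\sum_{Q\in\mathcal Q_{k+\kappa},\ Q\subseteq R}\ \prod_if_i(Q)^{1/m}\le2^{-\frac{k+\kappa}m}a_R^{1/m}|R|\le\tfrac12|R| .
$$
So $\mathcal S^r=\bigcup_{k\equiv r\ (\mathrm{mod}\ \kappa)}\mathcal Q_k$ is a disjoint union and is $\frac12$-sparse, with $E_R=R\setminus\Omega_{k+\kappa}$. For $Q\in\mathcal Q_k$ put $G_Q=Q\cap\{2^k\le v<2^{k+1}\}$. These sets are disjoint and satisfy \eqref{onG}. They cover the level set, since $\mathcal M^{\mathscr D}(\vec f)(x)>v(x)\ge2^k$ implies $x\in\Omega_k$. The last assertion is checked on each set $\Omega_k\setminus\Omega_{k+1}$.
\end{proof}

The condition $\AR$ enters through the following embedding.

\begin{lemma}\label{embedding}
Let $p\ge1$, let $u\in\AR$, and let $f$ be admissible. Let $\mathcal F\subseteq\mathscr D$ consist of cubes with $f(Q)>0$, and put
$$
\rho_Q=\av f_Q^{p-1}\av u_Q,\qquad\mathcal F(i)=\{Q\in\mathcal F:2^i\le\rho_Q<2^{i+1}\}.
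$$
Suppose that
\begin{equation}\label{fpack}
\sum_{Q\in\mathcal F(i),\ Q\subseteq R}f(Q)\le\Lambda f(R)\qquad\text{for all }i\in\mathbb Z,\ R\in\mathcal F(i).
\end{equation}
If $G_Q\subseteq Q$ and $|G_Q|\le\delta|Q|$ for all $Q\in\mathcal F$, then
$$
\sum_{Q\in\mathcal F}\av f_Q^p\,u(G_Q)\lesssim\delta^{c_0/[u]_{A_\infty}}\,\Lambda\,[u]_{\AR}^p\int fu .
$$
\end{lemma}

\begin{proof}
We may assume that $\mathcal F$ is finite. Let $A=(2[u]_{\AR})^p$. We claim that
\begin{equation}\label{half}
f(R\cap\{Au<\rho_R\})\le\tfrac12f(R),\qquad R\in\mathcal F .
\end{equation}
For $p=1$ the set in question is null. For $p>1$ and $f=\chi_E$, we apply \eqref{sublevel} to $H=E\cap R\cap\{Au<\rho_R\}$ and get $|H|^{p-1}\le2^{-p}|E\cap R|^{p-1}$. This proves the claim.

Now use \eqref{fpack} and \eqref{half} for the maximal cubes $R$ of $\mathcal F(i)$, which are disjoint:
$$
\sum_{Q\in\mathcal F(i)}\av f_Q^pu(Q)=\sum_{Q\in\mathcal F(i)}\rho_Qf(Q)\le2^{i+1}\Lambda\sum_Rf(R)\le2^{i+2}\Lambda\,f(\{Au\ge2^i\}).
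$$
The sum over $i$ is at most $8\Lambda A\int fu$. It remains to apply \eqref{RH} to $u$.
\end{proof}

We are ready for the main result of the section.

\begin{theorem}\label{main}
Let $p\ge1$, $u\in\AR$ and $v\in A_\infty$. Then \eqref{saw} holds for every measurable $f$, and
\begin{equation}\label{main1}
\CC_p(u,v)^p\lesssim[u]_{\AR}^p[u]_{A_\infty}[v]_{A_\infty}\log(e[v]_{\exp}).
\end{equation}
If $v\in A_q$, $1\le q<\infty$, then also
\begin{equation}\label{main2}
\CC_p(u,v)^p\lesssim q\,[u]_{\AR}^p[u]_{A_\infty}[v]_{A_q}.
\end{equation}
The implicit constants depend only on $n$ and $p$.
\end{theorem}

\begin{proof}
Let $f$ be admissible, and write $N=[u]_{A_\infty}$, $L=\log(e[v]_{\exp})$ and $I=[u]_{\AR}^p\int fu$. Let $\mathcal S$ be one of the families of Lemma~\ref{stopping} with $m=1$, so that $a_Q=\av f_Q$. For $\mathcal F\subseteq\mathcal S$ put $\Sigma(\mathcal F)=\sum_{Q\in\mathcal F}a_Q^pu(G_Q)$. By \eqref{reduction}, we have to estimate $\Sigma(\mathcal S)$. Split $\mathcal S$ into the classes
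$$
\mathcal S_\ell=\{Q\in\mathcal S:2^\ell v(Q)\le f(Q)<2^{\ell+1}v(Q)\},\qquad\ell\in\mathbb Z .
$$
For $R\in\mathcal S_\ell$, \eqref{carleson} gives
$$
\sum_{Q\in\mathcal S_\ell,\ Q\subseteq R}f(Q)\le2^{\ell+2}[v]_{A_\infty}v(R)\le4[v]_{A_\infty}f(R).
$$
Hence every subfamily of $\mathcal S_\ell$ satisfies \eqref{fpack} with $\Lambda=4[v]_{A_\infty}$. By \eqref{onG},
\begin{equation}\label{ratio}
2^{\ell-n}\le\frac v{\av v_Q}<2^{\ell+2}\quad\text{on }G_Q,\qquad Q\in\mathcal S_\ell ,
\end{equation}
so $|G_Q|\lesssim e^{-c|\ell|/L}|Q|$ by \eqref{JN2}. Lemma~\ref{embedding} yields
$$
\Sigma(\mathcal S)\lesssim[v]_{A_\infty}I\sum_{\ell\in\mathbb Z}e^{-cc_0|\ell|/(LN)}\lesssim[v]_{A_\infty}LN\,I ,
$$
which proves \eqref{main1}.

To prove \eqref{main2}, let $K=[v]_{A_q}$ and recall that $[v]_{A_\infty}\lesssim K$. If $\ell\ge0$, then \eqref{ratio} and Chebyshev's inequality give $|G_Q|\le2^{n-\ell}|Q|$. If $\ell=-j$ with $2^j\ge4K$, then $|G_Q|\le(4K2^{-j})^{1/q}|Q|$. Indeed, $G_Q$ is null when $q=1$, and when $q>1$ Chebyshev's inequality for $v^{-1/(q-1)}$ gives the bound with exponent $1/(q-1)$. By Lemma~\ref{embedding}, these two ranges of $\ell$ contribute at most $CqNKI$.

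Let now $\ell=-j$ with $1<2^j<4K$, and put $\delta_j=(2^j/4K)^{1/2}<1$. The cubes of $\mathcal S_{-j}$ with $|G_Q|\le\delta_j|Q|$ contribute at most $C\delta_j^{c_0/N}KI$. Let $\mathcal F$ consist of the other cubes of $\mathcal S_{-j}$. By \eqref{onG} they satisfy $f(Q)\le\delta_j^{-1}a_Q|G_Q|\le2^n\delta_j^{-1}v(G_Q)$. Since the sets $G_Q$ are disjoint, for $R\in\mathcal F$ we get
$$
\sum_{Q\in\mathcal F,\ Q\subseteq R}f(Q)\le2^n\delta_j^{-1}v(R)\le2^{n+j}\delta_j^{-1}f(R)=2^{n+2}K\delta_jf(R).
$$
Lemma~\ref{embedding}, with $\delta=1$, gives $\Sigma(\mathcal F)\lesssim\delta_jKI$. The numbers $\delta_j<1$ form a geometric progression with ratio $\sqrt2$, so $\sum_j(\delta_j^{c_0/N}+\delta_j)\lesssim N$. This proves \eqref{main2}.
\end{proof}

By \eqref{AinfAR}, both bounds are attained by the following examples.

\begin{theorem}\label{sharp}
Let $n=1$, $p\ge1$ and $N,K,L\ge2$. There is a weight $u$ with $[u]_{\AR}^p\lesssim N$ for which the following holds.
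\begin{enumerate}
\item[$(a)$] There is $v$ with $[v]_{A_1}\lesssim K$ and $\CC_p(u,v)^p\gtrsim N^2K$.
\item[$(b)$] If $\log K\le L\le e^K$, there is $v$ with $[v]_{A_\infty}\lesssim K$, $\log(e[v]_{\exp})\lesssim L$ and $\CC_p(u,v)^p\gtrsim N^2KL$. For $N=2$, this $v$ also satisfies $\CC_1(1,v)\gtrsim KL$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varrho(x)=1+|x|$, $d(x)=\operatorname{dist}(x,\mathbb Z)$ and $E=[\frac14,\frac34]$, so that $M\chi_E\approx\varrho^{-1}$. Put
$$
u_1=d^{-1+1/N},\qquad u=u_1(M\chi_E)^{1-p},\qquad v_0=\varrho^{-1+1/K}.
$$
The usual computation for power weights gives $[u_1]_{A_1}\lesssim N$ and $[v_0]_{A_1}\lesssim K$. Hence $[u]_{\AR}^p\lesssim N$ by \eqref{hat}. Also $u(E)\approx1$.

For $T\ge16$ let $F=\{x>0:d(x)\le4^{-N},\ \varrho(x)\le T\}$. Each interval $[j-4^{-N},j+4^{-N}]$, $j\in\mathbb Z$, has $u_1$-measure $N/2$. Suppose that $v=\tau/\varrho$ on $F$ for some constant $\tau$. Then \eqref{level}, with $t$ a small multiple of $1/\tau$, gives
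\begin{equation}\label{lower}
\CC_p(u,v)^p\gtrsim\int_Fu\varrho^{-p}\approx\int_F\frac{u_1}\varrho\gtrsim N\log T .
\end{equation}
In the same way, $\CC_1(1,v)\gtrsim\log T$ if $N=2$.

To prove $(a)$, take $T=2^{NK}$ and
$$
v=v_0\max\big\{1,\min\{d^{-1/2},2^N\varrho^{-1/K}\}\big\}.
$$
Then $v=2^N/\varrho$ on $F$, and it remains to bound $[v]_{A_1}$. On an interval $J$ with $|J|\le2$, the function $\varrho$ is essentially constant, so $v\approx c_1\max\{1,\min\{d^{-1/2},c_2\}\}$ with $c_1,c_2$ depending on $J$. These truncations of $d^{-1/2}\in A_1$ have uniformly bounded $A_1$ constants. If $|J|\ge2$, then $v_0\le v\le v_0d^{-1/2}$ gives $\av v_J\lesssim\av{v_0}_J\lesssim K\inf_Jv$.

To prove $(b)$, take $T=2^{NKL}$, $\phi=\min\{1,4d\}$ and
$$
v=\max\{v_0\phi^L,\varrho^{-1}\}.
$$
On $F$ we have $\phi^L\le2^{-NL}\le\varrho^{-1/K}$, so $v=1/\varrho$ there and \eqref{lower} applies. We now estimate the constants of $v$.

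Let $|J|\ge2$. We have $v_0\phi^L\le v\le v_0$, and $\phi=1$ on half of each unit interval, so $v(J)\approx v_0(J)$. Therefore $\int_JM(v\chi_J)\le\int_JMv_0\lesssim Kv(J)$. Since $\av{\log\phi}_J\ge-C$, we also get $\av v_J\lesssim Ke^{CL}\gamma_J(v)$.

Let $|J|\le2$ and $s=\sup_J\phi$. On $J$ we have $v\approx c_1\max\{\phi^L,c_2\}$, and hence
$$
\sup_Jv\lesssim(s/\phi)^L\,v\quad\text{on }J .
$$
The function $\phi$ is $4$-Lipschitz, $s\gtrsim|J|$, and $|\{x\in J:\phi<\varepsilon s\}|\lesssim\varepsilon|J|$ for $\varepsilon>0$. The last fact gives $\av{\log(s/\phi)}_J\lesssim1$, so $\av v_J\le e^{CL}\gamma_J(v)$. The first two show that $\phi\ge(1-1/L)s$ on a subinterval of length at least $c|J|/L$, so $\sup_Jv\lesssim L\av v_J$. By the weak type $(1,1)$ of $M$,
$$
\int_JM(v\chi_J)\le\int_0^{\sup_Jv}\min\Big\{|J|,\frac{Cv(J)}t\Big\}dt\lesssim v(J)\log L .
$$
Altogether, $[v]_{A_\infty}\lesssim K+\log L\lesssim K$ and $\log(e[v]_{\exp})\lesssim L+\log K\lesssim L$.
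\end{proof}

\begin{remark}
The examples use only $x>0$, so they apply to the standard dyadic maximal operator too. Part $(a)$ thus disproves \cite[Conjecture 1.10]{OPR}. For $p=1$ and $u=1$, \eqref{main2} gives the linear bound in $[v]_{A_q}$ predicted in \cite[Conjecture 1.12]{OPR}, although with a constant that depends on $q$. Problem 1.9 of \cite{OPR} asks for the best bound of $\CC_1(1,v)$ in terms of $[v]_{A_\infty}$ alone. Part $(b)$ with $L=e^K$ shows that it grows at least exponentially. By \eqref{main1} and the estimate $\log[v]_{\exp}\le e^{C[v]_{A_\infty}}$ of Hagelstein and Parissis \cite{HaP}, it grows at most exponentially.
\end{remark}

\section{Necessary and sufficient conditions on the weights}

For $p>1$, the inequality \eqref{saw} is determined by the sublevel sets of $u$ in cubes.

\begin{theorem}\label{testing}
Let $p>1$, let $u$ be any weight, and let $v$ be any measurable function with $0<v<\infty$. Let $\mathscr T\in[0,\infty]$ be the least constant such that \eqref{intro3} holds for all cubes $Q$ and all $\lambda>0$. Then
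$$
\mathscr T/p\le\CC_p(u,v)\lesssim\mathscr T .
$$
\end{theorem}

\begin{proof}
The first inequality holds because $\|\chi_F\|_{L^{p,1}(u)}^p\le p^p\lambda|F|$ for $F\subseteq\{u\le\lambda\}$.

For the second, write $\|g\|=\|g/v\|_{L^{p,\infty}(uv^p)}$. Fix a bounded set $E$ and a finite family $\mathcal F\subseteq\mathscr D$ of cubes with $|E\cap Q|>0$. To each $Q\in\mathcal F$ we attach two integers. Let $j$ be the least integer such that $F_Q:=Q\cap\{u\le2^j\}$ satisfies $|E\cap F_Q|\ge\frac12|E\cap Q|$. Let $i\ge0$ be defined by
$$
2^{-i-1}|F_Q|<|E\cap F_Q|\le2^{-i}|F_Q| .
$$
By the minimality of $j$,
\begin{equation}\label{median}
|F_Q|\le2^{i+1}|E\cap Q|\le2^{i+2}|E\cap Q\cap\{u>2^{j-1}\}| .
\end{equation}
Let $\mathcal P_{i,j}$ consist of the maximal cubes of $\mathcal F$ with label $(i,j)$. If $Q$ has this label and $Q\subseteq P\in\mathcal P_{i,j}$, then $F_Q=Q\cap F_P$, so $\av{\chi_E}_Q\le2^{1-i}\av{\chi_{F_P}}_Q$. Consequently,
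$$
\sup_{Q\in\mathcal F}\av{\chi_E}_Q\chi_Q\le\sup_{i,j}\sup_{P\in\mathcal P_{i,j}}2^{1-i}\chi_PM(\chi_{F_P}).
$$
Using \eqref{upperlower}, \eqref{intro3} and \eqref{median}, in this order, we obtain
\begin{align*}
\Big\|\sup_{Q\in\mathcal F}\av{\chi_E}_Q\chi_Q\Big\|^p
&\le\mathscr T^p\sum_{i,j}2^{(1-i)p}2^j\sum_{P\in\mathcal P_{i,j}}|F_P|\\
&\le2^{p+2}\mathscr T^p\sum_{i\ge0}2^{-i(p-1)}\sum_{j\in\mathbb Z}2^j|E\cap\{u>2^{j-1}\}|
\le\frac{2^{p+4}\,\mathscr T^p}{1-2^{1-p}}\,u(E).
\end{align*}
Letting $\mathcal F$ increase, we get \eqref{reduction} with $B=\mathscr T^p$.
\end{proof}

The theorem is false for $p=1$. Indeed, if $u=1$, then \eqref{intro3} holds for every $v$, while \eqref{saw} fails for $v=(1+|x|)^{-n}$ and $f=\chi_{B(0,1)}$. To reach $p=1$ we use a condition that involves only averages of the weights.

\begin{definition}
Let $\log v\in BMO$ and put $\mm(Q)=|Q|\gamma_Q(v)$. Given $p\ge1$ and $u$, a finite $\frac12$-sparse family $\mathcal F$ of cubes of a dyadic grid is \emph{balanced} if:
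\begin{enumerate}
\item[(i)] $\gamma_Q(v)^{p-1}\av u_Q\le2^p\gamma_R(v)^{p-1}\av u_R$ for all $Q,R\in\mathcal F$;
\item[(ii)] $\sum_k\mm(Q_k)\le2\mm(R)$ whenever $R\in\mathcal F$ and the $Q_k\in\mathcal F$ are disjoint subcubes of $R$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{packing}
Let $p\ge1$, $u\in\AR$ and $\log v\in BMO$. Suppose that there is $B$ such that
\begin{equation}\label{pack}
\sum_{Q\in\mathcal F,\ Q\subseteq R}\mm(Q)\le B\,\mm(R)\qquad\text{for every balanced $\mathcal F$ and every }R\in\mathcal F .
\end{equation}
Then $\CC_p(u,v)<\infty$. For $p=1$ this condition is also necessary.
\end{theorem}

\begin{proof}
Let $f$ and $\mathcal S$ be as in the proof of Theorem~\ref{main}, but now put
$$
\mathcal S_\ell=\{Q\in\mathcal S:2^\ell\mm(Q)\le f(Q)<2^{\ell+1}\mm(Q)\}.
$$
In the notation of Lemma~\ref{embedding}, every finite subfamily of $\mathcal S_\ell(i)$ is balanced. Indeed, (i) holds because $\rho_Q$ and $a_Q/\gamma_Q(v)$ vary by a factor at most $2$ on it, and (ii) holds because $\sum_kf(Q_k)\le f(R)$. So $\mathcal S_\ell$ satisfies \eqref{fpack} with $\Lambda=2B$. By \eqref{onG} and \eqref{JN}, $\sup_{Q\in\mathcal S_\ell}|G_Q|/|Q|$ decays exponentially in $|\ell|$. We apply Lemma~\ref{embedding} and sum over $\ell$.

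Conversely, let $p=1$ and $\CC_1(u,v)<\infty$. Let $\mathcal F$ be balanced. We may assume that all its cubes lie in $R\in\mathcal F$. For $Q\in\mathcal F$, let $h(Q)$ be the largest value of $\sum_k\mm(Q_k)$ over disjoint cubes $Q_k\in\mathcal F$ contained in $Q$. Then $\mm(Q)\le h(Q)\le2\mm(Q)$. Put $c_Q=h(Q)-\sum_{Q'}h(Q')\ge0$, where $Q'$ runs over the maximal cubes of $\mathcal F$ strictly contained in $Q$, and define
$$
f=\sum_{Q\in\mathcal F}c_Q\frac{\chi_Q}{|Q|}.
$$
By telescoping, $\sum_{P\in\mathcal F,\,P\subseteq Q}c_P=h(Q)$. Hence $\av f_Q\ge\gamma_Q(v)$ for $Q\in\mathcal F$. Also, by (i), $\int fu\le2\av u_Rh(R)\le4\av u_R\mm(R)$. On the disjoint sets $E_Q'$ of \eqref{goodpart} we have $Mf>v/(2\beta)$, $v\ge\gamma_Q(v)/\beta$, and $u\ge\av u_R/(2[u]_{A_1})$ almost everywhere. Thus \eqref{level} gives
$$
\frac{\av u_R}{16\beta^2[u]_{A_1}}\sum_{Q\in\mathcal F}\mm(Q)\le\CC_1(u,v)\int fu\le4\,\CC_1(u,v)\av u_R\,\mm(R),
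$$
which is \eqref{pack}.
\end{proof}

The following consequence is easy to check in practice. The exponents $\theta=0$, $\theta=1$ and $\theta=1-p'$ correspond to $v\in A_\infty$, $uv^p\in A_\infty$ and $u\in A_p$.

\begin{corollary}\label{theta}
Let $p\ge1$, $u\in\AR$ and $\log v\in BMO$. If $Z=v\,(uv^{p-1})^\theta\in A_\infty$ for some $\theta\in\mathbb R$, then \eqref{saw} holds.
\end{corollary}

\begin{proof}
Here the constants may depend on $u,v,\theta$. Since $\av u_Q\approx\gamma_Q(u)$, on a balanced family all the numbers $\gamma_Q(uv^{p-1})$ are comparable to a single number $\lambda$. Hence $Z(Q)\approx|Q|\gamma_Q(Z)\approx\lambda^\theta\mm(Q)$, and \eqref{pack} follows from \eqref{carleson}.
\end{proof}

For instance, let $p>1$, $u=|x|^a$ with $-n<a\le n(p-1)$, and $v=|x|^b$. The corollary applies unless $(a,b)=(n(p-1),-n)$, and in that case \eqref{saw} fails for $f=\chi_{B(0,1)}$.

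We next consider the functions $v$ that work for all $u$ at once. We call $v$ \emph{$p$-universal} if $\CC_p(u,v)$ stays bounded whenever $[u]_{\AR}$ does. By Theorem~\ref{main} and \eqref{AinfAR}, every $A_\infty$ weight is $p$-universal. Here is a converse.

\begin{theorem}\label{threshold}
Let $p\ge1$ and $\log v\in BMO$.
\begin{enumerate}
\item[$(a)$] If $v$ is $p$-universal and $v^\theta\in A_\infty$ for all $0<\theta<1$, then $v\in A_\infty$.
\item[$(b)$] $v\in A_\infty$ if and only if $v^\theta$ is $p$-universal for all $0<\theta\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with $(a)$. Let $E$ be bounded with $|E|>0$, and let $u=(M\chi_E)^{1-p}$. Then $u(E)=|E|$, and $[u]_{\AR}\lesssim1$ by \eqref{hat}. On the set $\{tv<M\chi_E\le2tv\}$ we have $tv\le u(M\chi_E)^p\le2^pu(tv)^p$. By \eqref{level}, the integral of $tv$ over this set is at most a fixed multiple of $|E|$. Replace $t$ by $2^jt$, multiply by $2^{-j}$ and sum over $j\ge0$. This gives $B\ge1$, independent of $E$ and $t$, such that
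\begin{equation}\label{unweighted}
\int_{\{M\chi_E>tv\}}tv\le B|E| .
\end{equation}

With $\beta$ as in \eqref{goodpart}, put $B'=2^{n+3}\beta^2B$ and $\varepsilon=1/(32(n+1)B')$. Fix $\theta\in[\frac12,1)$ such that
$$
(1+\varepsilon)(1/\theta-1)\le\varepsilon,\qquad(1+3\varepsilon)\theta\ge1+2\varepsilon,
$$
and let $D=[v^\theta]_{\exp}$. We claim that there is $\lambda_0$ such that, for every cube $Q$,
\begin{equation}\label{claim}
|\{x\in Q:v>\lambda\gamma_Q(v)\}|\le\lambda^{-1-\varepsilon}|Q|,\qquad\lambda\ge\lambda_0 .
\end{equation}
Integrating in $\lambda$ then gives $[v]_{\exp}<\infty$.

Normalize $v$ so that $\gamma_Q(v)=1$. Let $\lambda>1$, $E=Q\cap\{v>\lambda\}$ and $\alpha=|E|/|Q|$, and suppose that $\alpha>\lambda^{-1-\varepsilon}$. Put $b=2^{n+1}$, and let $k_0$ be the number of integers $k\ge1$ with $b^{-k}>\alpha$. By Chebyshev's inequality $\alpha\le D\lambda^{-1/2}$, so
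\begin{equation}\label{k0}
k_0\ge\frac{\log_2\lambda}{2(n+1)}-\log_2D-1 .
\end{equation}
For $1\le k\le k_0$, let $\mathcal P_k$ consist of the maximal dyadic subcubes $P$ of $Q$ with $\av{\chi_E}_P>b^{-k}$. They cover almost all of $E$ and satisfy $\av{\chi_E}_P\le2^nb^{-k}$. As in Lemma~\ref{stopping}, the union of the $\mathcal P_k$ is disjoint and $\frac12$-sparse. For $P\in\mathcal P_k$ we have $\lambda^\theta b^{-k}\le\av{v^\theta}_P\le D\gamma_P(v)^\theta$, whence
\begin{equation}\label{below}
b^k\gamma_P(v)\ge D^{-2}\lambda\,\alpha^{1/\theta-1}\ge D^{-2}\lambda^{1-\varepsilon}.
\end{equation}

Call $P\in\mathcal P_k$ good if $b^k\gamma_P(v)\le\lambda^{1+3\varepsilon}$, and bad otherwise. If $P$ is bad, Jensen's inequality gives
$$
\int_Pv^\theta\ge\lambda^{1+2\varepsilon}b^{-k}|P|\ge2^{-n}\lambda^{1+2\varepsilon}|E\cap P| .
$$
Since $\int_Qv^\theta\le D|Q|\le D\lambda^{1+\varepsilon}|E|$, the bad cubes of $\mathcal P_k$ contain a portion at most $2^nD\lambda^{-\varepsilon}$ of $E$. This is at most $\frac12$ for large $\lambda$, and then $\sum_{P\text{ good}}|E\cap P|\ge\frac12k_0|E|$.

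Group the good cubes according to the integer $j$ with $2^j\le(b^k\gamma_P(v))^{-1}<2^{j+1}$. By \eqref{below} there are at most $4\varepsilon\log_2\lambda+2\log_2D+2$ groups. Let $t=2^j/\beta$. For $P\in\mathcal P_k$ in the $j$-th group, \eqref{goodpart} gives
$$
\frac{b^{-k}}{2\beta^2}\le tv\le b^{-k}<M\chi_E\quad\text{on }E_P' .
$$
So $|E\cap P|\le2^{n+3}\beta^2\int_{E_P'}tv$, and by \eqref{unweighted} the sum of $|E\cap P|$ over one group is at most $B'|E|$. Therefore
$$
k_0\le2B'(4\varepsilon\log_2\lambda+2\log_2D+2)=\frac{\log_2\lambda}{4(n+1)}+4B'(\log_2D+1).
$$
This contradicts \eqref{k0} once $\lambda$ exceeds a number that depends only on $n$, $B'$ and $D$. Hence \eqref{claim} holds, and $(a)$ is proved.

In $(b)$, if $v\in A_\infty$, then $v^\theta\in A_\infty$ for $0<\theta\le1$, and Theorem~\ref{main} applies. For the converse, let $\theta_*=\sup\{\theta\le1:v^\theta\in A_\infty\}$, which is positive by \eqref{JN}. Part $(a)$ gives $v^{\theta_*}\in A_\infty$. By the reverse H\"older inequality a larger power of $v$ is also in $A_\infty$, so $\theta_*=1$.
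\end{proof}

\section{Applications}\label{sec5}

From now on, $1\le p_1,\dots,p_m<\infty$, $\frac1p=\sum_i\frac1{p_i}$ and $\nu_{\vec w}=\prod_iw_i^{p/p_i}$. In this section the constants may depend on the weights. We begin with $M^\otimes(\vec f)=\prod_iMf_i$. The deduction from the one-variable case is that of \cite{LOPTT,LOPi,PR}.

\begin{theorem}\label{product}
If $w_i\in A_{p_i}^{\mathcal R}$ for $i=1,\dots,m$ and $v\in A_\infty$, then
$$
\left\|\frac{M^\otimes(\vec f)}v\right\|_{L^{p,\infty}(\nu_{\vec w}v^p)}\lesssim\prod_{i=1}^m\|f_i\|_{L^{p_i,1}(w_i)} .
$$
\end{theorem}

\begin{proof}
We may assume that the $f_i$ are non-zero, bounded and compactly supported. By \cite[Lemma 3.1]{PR}, the weights $v_i=v\prod_{j\ne i}(Mf_j)^{-1}$ belong to some class $A_s$, with $s$ and $[v_i]_{A_s}$ bounded independently of $\vec f$. On $F_k=\{2^kv<M^\otimes(\vec f)\le2^{k+1}v\}$ we have $2^kv_i<Mf_i\le2^{k+1}v_i$. By H\"older's inequality, \eqref{level} and Theorem~\ref{main} for the pairs $(w_i,v_i)$,
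$$
\int_{F_k}\nu_{\vec w}v^p\le2^{-kp}\prod_i\Big(\int_{F_k}(Mf_i)^{p_i}w_i\Big)^{p/p_i}\lesssim2^{-kp}\prod_i\|f_i\|_{L^{p_i,1}(w_i)}^p .
$$
We sum over $k\ge0$ and replace $v$ by $tv$.
\end{proof}

To pass from maximal to sparse operators we adapt the interpolation argument of \cite{CMP,OP}, where $\nu$ is an $A_1$ weight.

\begin{theorem}\label{transfer}
Let $\nu\in A_\infty$ and $\log v\in BMO$. For every $\eta$-sparse family $\mathcal S$,
$$
\left\|\frac{\mathcal A_{\mathcal S}(\vec f)}v\right\|_{L^{p,\infty}(\nu v^p)}\lesssim_\eta\left\|\frac{\mathcal M(\vec f)}v\right\|_{L^{p,\infty}(\nu v^p)} .
$$
\end{theorem}

\begin{proof}
Choose $\delta>0$ and $s_0\ge2$ with $\nu^{1+\delta}\in A_{s_0}$. Small powers of $v$, of either sign, are in $A_2$, and $A_{s_0}$ is closed under weighted geometric means. Hence $\nu v^{\pm p\varepsilon}\in A_{s_0}$ for some $0<\varepsilon<1$. Fix $0<r\le1$ so small that $q=p/r$ satisfies $q(1-\varepsilon)\ge s_0$.

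Let $W=\nu v^p$, $\omega=Wv^{-r}$ and $Sh=M(h\omega)/\omega$. By Muckenhoupt's theorem, $S$ is bounded on $L^{s'}(W)$ provided that
$$
(\omega^{-s'}W)^{1-s}=\nu v^{p-rs}\in A_s .
$$
This is the case for $s=q(1\pm\varepsilon)$. By Marcinkiewicz's theorem, $S$ is bounded on $L^{q',1}(W)$. For a set $F$ with $0<W(F)<\infty$ we get
\begin{align*}
\int_F\Big(\frac{\mathcal A_{\mathcal S}(\vec f)}v\Big)^rW
&\le\sum_{Q\in\mathcal S}\omega(F\cap Q)\prod_i\av{|f_i|}_Q^r
\le\frac1\eta\sum_{Q\in\mathcal S}\int_{E_Q}\mathcal M(\vec f)^rM(\omega\chi_F)\\
&\le\frac1\eta\int\Big(\frac{\mathcal M(\vec f)}v\Big)^rS(\chi_F)\,W
\lesssim_\eta\Big\|\Big(\frac{\mathcal M(\vec f)}v\Big)^r\Big\|_{L^{q,\infty}(W)}W(F)^{1/q'} .
\end{align*}
The result follows, since $\|g\|_{L^{p,\infty}(W)}^r=\||g|^r\|_{L^{q,\infty}(W)}\le\sup_FW(F)^{-1/q'}\int_F|g|^rW$.
\end{proof}

In view of Lemma~\ref{weaker}, the next result extends Theorems 4.6 and 4.8 of \cite{PR}.

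\begin{theorem}\label{czo}
Let $v\in A_\infty$.
\begin{enumerate}
\item[$(a)$] If $w_i\in A_{p_i}^{\mathcal R}$ for $i=1,\dots,m$, and $T$ is a sparse operator or a Calder\'on-Zygmund operator, then for bounded compactly supported $f_i$,
$$
\left\|\frac{T(\vec f)}v\right\|_{L^{p,\infty}(\nu_{\vec w}v^p)}\lesssim_T\prod_{i=1}^m\|f_i\|_{L^{p_i,1}(w_i)} .
$$
\item[$(b)$] If $p>1$ and $u\in\AR$, then
$$
\left\|\frac{M(fuv^{p-1})}u\right\|_{L^{p',\infty}(u)}\lesssim\|f\|_{L^{p',1}(uv^p)} .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
By H\"older's inequality, $\nu_{\vec w}\in A_\infty$. Since $\mathcal M\le M^\otimes$, part $(a)$ follows from \eqref{dom} and Theorems~\ref{product} and~\ref{transfer}. For $(b)$, by the last assertion of Lemma~\ref{stopping} and monotone convergence, it suffices to treat $\mathcal A_{\mathcal S}$ in place of $M$, uniformly over $\frac12$-sparse families. For $g\ge0$, Theorems~\ref{transfer} and~\ref{main} give
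$$
\int\frac{\mathcal A_{\mathcal S}(fuv^{p-1})}u\,gu=\int|f|\,\frac{\mathcal A_{\mathcal S}g}v\,uv^p\lesssim\|f\|_{L^{p',1}(uv^p)}\|g\|_{L^{p,1}(u)},
$$
and we conclude by duality.
\end{proof}

\section{Multi-variable conditions on the weights}\label{sec6}

Following \cite{PR}, we write $(\vec w,\nu)\in\AP$ if $w_1,\dots,w_m,\nu$ are weights and
$$
[\vec w,\nu]_{\AP}=\sup_Q\nu(Q)^{1/p}\prod_{i=1}^m\frac{\|\chi_Qw_i^{-1}\|_{L^{p_i',\infty}(w_i)}}{|Q|}<\infty .
$$
Conjecture 5.7 of \cite{PR} asserts that if $(\vec w,\nu)\in\AP$ and $v$ is a weight with $\nu v^p\in A_\infty$, then
\begin{equation}\label{conj}
\left\|\frac{\mathcal M(\vec f)}v\right\|_{L^{p,\infty}(\nu v^p)}\le C_*\prod_{i=1}^m\|f_i\|_{L^{p_i,1}(w_i)}
\end{equation}
for some finite $C_*$. The case $p_1=\dots=p_m=1$, $\nu=\nu_{\vec w}$ is due to Li, Ombrosi and Picardi \cite{LOPi}. Li, Luque and Ombrosi \cite[Section 3]{LLO} showed that $(\vec w,\nu_{\vec w})\in\AP$ implies $\nu_{\vec w}\in A_\infty$. So the next theorem proves the conjecture for $\nu=\nu_{\vec w}$ and all exponents.

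\begin{theorem}\label{multi}
Let $(\vec w,\nu)\in\AP$, and suppose that $\nu$ and $W=\nu v^p$ are in $A_\infty$. Then \eqref{conj} holds with
$$
C_*\lesssim[\vec w,\nu]_{\AP}\Big([\nu]_{A_\infty}[W]_{A_\infty}\log(e[W]_{\exp})\Big)^{1/p}.
$$
It also holds, with another constant, for sparse operators and Calder\'on-Zygmund operators acting on bounded compactly supported functions.
\end{theorem}

\begin{proof}
We may assume that the $f_i$ are non-negative, bounded and compactly supported. Let $\mathcal S$ be a finite subfamily of one of the families of Lemma~\ref{stopping}. We have to estimate $\sum_{Q\in\mathcal S}a_Q^p\nu(G_Q)$. Put
$$
\mathcal S_\ell=\{Q\in\mathcal S:2^\ell W(Q)\le a_Q^p\nu(Q)<2^{\ell+1}W(Q)\},
$$
and let $R$ run over the maximal cubes of $\mathcal S_\ell$. We use \eqref{carleson}, then H\"older's inequality for Lorentz spaces, and finally H\"older's inequality for sums together with \eqref{upperlower}:
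\begin{align*}
\sum_{Q\in\mathcal S_\ell}a_Q^p\nu(Q)\le4[W]_{A_\infty}\sum_Ra_R^p\nu(R)
&\le4[W]_{A_\infty}[\vec w,\nu]_{\AP}^p\sum_R\prod_i\|f_i\chi_R\|_{L^{p_i,1}(w_i)}^p\\
&\le4[W]_{A_\infty}[\vec w,\nu]_{\AP}^p\prod_i\|f_i\|_{L^{p_i,1}(w_i)}^p .
\end{align*}

Let $Q\in\mathcal S_\ell$, $L=\log(e[W]_{\exp})$ and $N=[\nu]_{A_\infty}$. By \eqref{onG},
$$
\frac W{\av W_Q}\approx2^\ell\frac\nu{\av\nu_Q}\quad\text{on }G_Q .
$$
If $\ell\ge0$, integration over $G_Q$ gives $\nu(G_Q)\lesssim2^{-\ell}\nu(Q)$. If $\ell<0$, each point of $G_Q$ satisfies $\nu>2^{|\ell|/2}\av\nu_Q$ or $W\lesssim2^{-|\ell|/2}\av W_Q$. Chebyshev's inequality and \eqref{JN2} then give $|G_Q|\lesssim e^{-c|\ell|/L}|Q|$, and we can apply \eqref{RH}. In both cases $\nu(G_Q)\lesssim e^{-c|\ell|/(LN)}\nu(Q)$, and summing over $\ell$ proves the first assertion.

Since $p\log v=\log W-\log\nu\in BMO$, the second assertion follows from Theorem~\ref{transfer} and \eqref{dom}.
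\end{proof}

The assumption on $\nu$ cannot be omitted.

\begin{theorem}\label{false}
For all $n$, $m$ and $p_1,\dots,p_m$ there are $(\vec w,\nu)\in\AP$ and a weight $v$ with $\nu v^p=1$ such that \eqref{conj} fails.
\end{theorem}

\begin{proof}
Let $\varrho(x)=1+|x|$ and $G=\bigcup_{k\ge1}B(4^ke_1,1)$, and define
$$
w_i=\varrho^{np_i},\qquad\nu=\varrho^{nmp}\chi_G+\chi_{\mathbb R^n\setminus G},\qquad v=\nu^{-1/p}.
$$
Fix a cube $Q$ and let $r=\sup_Q\varrho$. We have $\|\chi_Qw_i^{-1}\|_{L^{p_i',\infty}(w_i)}\le\|\chi_Q\varrho^{-n}\|_{L^{p_i'}}$. If $\operatorname{diam}Q\le r/2$, this is at most $Cr^{-n}|Q|^{1/p_i'}$, while $\nu(Q)^{1/p}\le r^{nm}|Q|^{1/p}$. If $\operatorname{diam}Q>r/2$, we use instead that $\varrho^{-n}\in L^{p_i'}(\mathbb R^n)$, that $|Q|\gtrsim r^n$, and that $\nu(Q)\lesssim r^{nmp}$, which holds because $mp\ge1$. In both cases the quantity defining $[\vec w,\nu]_{\AP}$ is bounded.

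Take $f_i=\chi_{B(0,1)}$ for every $i$. Then $\mathcal M(\vec f)\gtrsim\varrho^{-nm}=v$ on $G$. Since $\nu v^p(G)=|G|=\infty$, the left-hand side of \eqref{conj} is infinite.
\end{proof}

One might hope to unify Theorems~\ref{product} and~\ref{multi} under a condition on $v$ alone. At the endpoint, it was conjectured in \cite[Section 1]{LOPi} that \eqref{conj} holds with $\nu=\nu_{\vec w}$ whenever $v^{1/m}\in A_\infty$ and $\vec w\in A_{\vec1}$. The last condition means that $(\vec w,\nu_{\vec w})\in\AP$ with all $p_i=1$. This conjecture is also false.

\begin{theorem}\label{falseLOP}
Let $n=1$, $m=2$, $p_1=p_2=1$ and $0<a<2$. Put $w_1=1$, $w_2=(1+|x|)^{-a}$ and $v=(1+|x|)^{a-2}$. Then $\vec w\in A_{\vec1}$ and $v^{1/2}\in A_1$, but \eqref{conj} fails for $\nu=\nu_{\vec w}$.
\end{theorem}

\begin{proof}
With $\varrho=1+|x|$, both $\nu_{\vec w}=\varrho^{-a/2}$ and $v^{1/2}=\varrho^{a/2-1}$ are in $A_1$. The first fact is the condition $\vec w\in A_{\vec1}$. Take $f_1=\chi_{[0,1]}$ and $f_2=\varrho^{a-1}\chi_{[0,r]}$ with $r\ge2$. Then $\|f_1\|_{L^1(w_1)}\|f_2\|_{L^1(w_2)}=\log(1+r)$. Averaging over $[0,x]$ gives $\mathcal M(\vec f)(x)\gtrsim_av(x)$ for $1\le x\le r$. Since $p=\frac12$ and $\nu_{\vec w}v^{1/2}=\varrho^{-1}$, the left-hand side of \eqref{conj} is at least $c_a(\log r)^2$. We let $r\to\infty$.
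\end{proof}

For $a<1$ both $w_1$ and $w_2$ are in $A_1$, so in Theorem~\ref{product} the hypothesis $v\in A_\infty$ cannot be replaced by $v^p\in A_\infty$. For $a>1$ we have $v\in A_1$, so in Theorem~\ref{multi} the hypothesis $\nu v^p\in A_\infty$ cannot be replaced by $v\in A_\infty$.

\end{document}
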